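\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\hX}{\hat{X}}

\title{Destabilizing curves on Fano manifolds via vanishing theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Fujita's classification of the smooth curves which slope destabilize a Fano manifold of dimension at least three. The manifold is recovered from the normal bundle of the curve by means of vanishing theorems. The argument is the same in all dimensions and uses no classification of extremal contractions or of Fano threefolds.
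\end{abstract}

\section{Introduction}

In this paper, we simplify the proof of a theorem of Fujita \cite{fjt} about curves on Fano manifolds.

Slope stability, due to Ross and Thomas \cite{RT}, is a necessary condition for $K$-stability which is tested on one subscheme at a time. For a smooth curve $Z$ on an anticanonically polarized Fano manifold $X$, Hwang, Kim, Lee and Park \cite{ylee} showed that the test can fail only if $Z$ is rational, and they found the possible normal bundles. Starting from their theorem, Fujita determined the pairs $(X,Z)$ themselves.

\begin{thm}[{Main Theorem, \cite[Theorem 1.1]{fjt}}]\label{mainthm}
For a smooth curve $Z$ on a Fano manifold $X$ of dimension $n\geq 3$, the following hold.
\begin{enumerate}
\item
Slope stability of $(X,-K_X)$ with respect to $Z$ fails if and only if $(X,Z)$ is, up to isomorphism,
$$(\pr^n,\text{line}),\quad(\pr^1\times\pr^{n-1},\pr^1\times\text{pt})\quad\text{or}\quad(\Bl_{\pr^{n-2}}\pr^n,\text{excp.line}).$$
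\item
Slope semistability of $(X,-K_X)$ with respect to $Z$ fails if and only if $(X,Z)$ is isomorphic to the third pair.
\end{enumerate}
In the third pair, the center $\pr^{n-2}\subset\pr^n$ is linear and \emph{excp.line} is the fiber over one of its points.
\end{thm}

The proof in \cite{fjt} goes through the possible types of an extremal contraction of the blow up $\hX$ of $X$ along $Z$. Birational contractions are treated with families of rational curves and a theorem of Andreatta and Occhetta. Those of fiber type are treated with Tsukioka's classification for $n\geq 4$, and by a separate argument using results of Mori and Mukai for $n=3$. The theorem of \cite{ylee} is also needed, and it rests in turn on the characterization of $\pr^n$ by Cho, Miyaoka and Shepherd-Barron.

We use none of these results, only the classical ones listed in Theorem \ref{standard}. The main observation is that the nef divisor on $\hX$ which computes the Seshadri constant of a destabilizing curve is not big. Otherwise Kawamata--Viehweg vanishing would kill all the cohomology of a symmetric power of the conormal bundle, contrary to its splitting type (Proposition \ref{numprop}). Consequently this divisor has the same section ring on $\hX$ as on the exceptional divisor, which is a known scroll over $\pr^1$ (Proposition \ref{extprop}). It follows that either $-K_X$ is divisible by $n+1$, or there is an explicit isomorphism from $X$ to the projective completion of the normal bundle. The classification of curves with Seshadri constant larger than $n-1$ in \cite[\S4]{fjt} is neither used nor reproved here.

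The closest method is that of Liu and Zhuang \cite{LZ}, who studied the blow up of a point by combining the base point free theorem with the lifting of sections from the exceptional divisor. We borrow this idea in Proposition \ref{extprop}. Li and Miao \cite[\S2.2]{LM} extended it to submanifolds with trivial normal bundle (see also \cite[Appendix B]{LMZ}), and their result identifies the second pair in Theorem \ref{mainthm} once the normal bundle is known. In \cite{LZ,LM}, a birational contraction is excluded by cutting down to surfaces, and the fibers are then analyzed to obtain a $\pr^1$-bundle. Our argument needs neither step. Proposition \ref{criterion} is known (see \cite[Lemma 2.10 and Proposition 3.1]{ylee} and \cite[\S3]{fjt2}), and we include its proof for completeness. The check of the three examples is essentially that of \cite{ylee,fjt}.

\smallskip

\noindent\textbf{Notation and terminology.}
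Varieties, and in particular curves, are irreducible and defined over $\C$. For a vector bundle $\sV$ on $Z$, the space $\pr_Z(\sV)$ parametrizes rank one quotients of $\sV$. We write $\sim_\Q$ for $\Q$-linear equivalence. A divisor is \emph{big} if some positive multiple is linearly equivalent to the sum of an ample divisor and an effective divisor.

\section{Preliminaries}

In this section, we express slope stability along a curve by a quadratic polynomial, and state the theorems which we quote.

Throughout, $X$ is a Fano manifold of dimension $n\geq 3$ and $Z\subset X$ is a smooth curve of genus $g$ with normal bundle $\sN$. We denote by $\pi:\hX\rightarrow X$ the blow up along $Z$ and by $E$ the exceptional divisor, and we put
$$d:=(-K_X\cdot Z)\geq 1,\qquad D_x:=\pi^*(-K_X)-xE,\qquad \epsilon:=\max\{x\mid D_x\text{ is nef}\}.$$
Thus $\epsilon$ is the Seshadri constant of $Z$, the divisor $D_x$ is ample for $0<x<\epsilon$, and $-K_{\hX}=D_{n-2}$.

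Let $f$ be a fiber of $p:E=\pr_Z(\sN^\vee)\rightarrow Z$ and let $\xi:=-E|_E$ be the tautological class. We have $D_x|_E\equiv x\xi+df$, $(\xi^{n-2}\cdot f)=1$ and $(\xi^{n-1})=\deg\sN^\vee=2-2g-d$. Hence
\begin{equation}\label{vol}
v(x):=(D_x^{n-1}\cdot E)=x^{n-2}\bigl((n-1)d+(2-2g-d)x\bigr),
\end{equation}
and $v(x)>0$ for $0<x<\epsilon$. By the Riemann--Roch theorem, the coefficients of $k^n$ and $k^{n-1}$ in $\chi(\hX,kD_x)$ are
$$a_0(x)=\frac{(D_x^n)}{n!},\qquad a_1(x)=\frac{(D_{n-2}\cdot D_x^{n-1})}{2\,(n-1)!}.$$

\begin{definition}
With $\tilde{a}_i(x):=a_i(0)-a_i(x)$, put
$$\mu_c:=\frac{\int_0^c\bigl(\tilde{a}_1(x)+\frac{1}{2}\tilde{a}'_0(x)\bigr)dx}{\int_0^c\tilde{a}_0(x)dx}.$$
We call $(X,-K_X)$ \emph{slope stable} (resp.\ \emph{slope semistable}) with respect to $Z$ when $\mu_c>n/2$ (resp.\ $\mu_c\geq n/2$) for every $c\in(0,\epsilon]$.
\end{definition}

\begin{proposition}\label{criterion}
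Put $q(c):=n(n^2-1)d-2(n^2-1)(d-1)c+n(d-2)c^2$.
\begin{enumerate}[$(1)$]
\item
If $Z\simeq\pr^1$, then $\mu_c-n/2$ and $q(c)$ have the same sign for $c\in(0,\epsilon]$.
\item
If $(X,-K_X)$ is not slope stable with respect to $Z$, then $\epsilon>n-1$, $Z\simeq\pr^1$ and $q(\epsilon)\leq 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\tilde{a}'_0=v/(n-1)!$, so the denominator of $\mu_c$ is positive. Since $v(0)=0$, we also have $a_1(0)=\frac{n}{2}a_0(0)$. Hence
$$2\,(n-1)!\Bigl(\tilde{a}_1+\frac{1}{2}\tilde{a}'_0-\frac{n}{2}\tilde{a}_0\Bigr)
=\bigl((-D_{n-2}+E+D_x)\cdot D_x^{n-1}\bigr)=(n-1-x)v(x).$$
Thus $\mu_c-n/2$ has the sign of $I(c):=\int_0^c(n-1-x)v(x)dx$. If $g=0$, then \eqref{vol} gives $n(n+1)I(c)=c^{n-1}q(c)$, which proves $(1)$.

On $(0,\epsilon)$, the integrand is positive for $x<n-1$ and negative for $x>n-1$. So if $I(c)\leq 0$ for some $c\in(0,\epsilon]$, then $\epsilon>n-1$ and $I(\epsilon)\leq 0$. In this case $0<v(n-1)=(n-1)^{n-1}(2-2g)$, so $g=0$. This proves $(2)$.
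\end{proof}

We will use the following identities, which are checked by expanding:
\begin{align}
q(c)&=n(n^2-1-c^2)+\frac{d-1}{n}\bigl((nc-n^2+1)^2+n^2-1\bigr),\label{q1}\\
q(n)&=n(d-2),\label{q2}\\
q(c)&=n(n-1)(n+1-c)^2\qquad\text{if }d=n+1.\label{q3}
\end{align}

\begin{thm}\label{standard}
Let $W$ be a Fano manifold of dimension $n$ and let $M$ be a Cartier divisor on $W$.
\begin{enumerate}[$(1)$]
\item
\emph{(Kodaira and Kawamata--Viehweg vanishing \cite[Theorem 2.64]{KoMo})}
If $M$ is nef and big, then $H^i(W,K_W+M)=0$ for $i>0$.
\item
\emph{(Cone theorem \cite[Theorem 1.24]{KoMo})}
The closed cone of curves of $W$ is spanned by finitely many curves $C$ with $0<(-K_W\cdot C)\leq n+1$.
\item
\emph{(Base point free theorem \cite[Theorem 3.3]{KoMo})}
If $M$ is nef, then $|kM|$ is base point free for all $k\gg 0$.
\item
\emph{(Kobayashi--Ochiai \cite{KO})}
If $-K_W\sim_\Q(n+1)M$, then $W\simeq\pr^n$.
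\end{enumerate}
\end{thm}

\section{Proof of the Main Theorem}

In this section we prove Theorem \ref{mainthm}. Until we turn to the converse, we assume that $(X,-K_X)$ is not slope stable with respect to $Z$. By Proposition \ref{criterion}, we have $Z\simeq\pr^1$, $q(\epsilon)\leq 0$ and $\epsilon>n-1$. In particular, $\sN^\vee$ is a direct sum of line bundles, $D_{n-1}$ is ample, and $\hX$ is a Fano manifold.

\begin{proposition}\label{numprop}
The divisor $D_\epsilon$ is not big, and one of the following holds:
\begin{enumerate}[$(a)$]
\item
$\epsilon=d=n+1$ and $\sN^\vee\simeq\sO_{\pr^1}(-1)^{\oplus n-1}$;
\item
$\epsilon=n$, $d\in\{1,2\}$ and $\sN^\vee\simeq\sV_d:=\sO_{\pr^1}^{\oplus n-2}\oplus\sO_{\pr^1}(2-d)$.
\end{enumerate}
\end{proposition}

\begin{proof}
First, we show $\epsilon\geq n$. By \eqref{q1} we have $\epsilon^2\geq n^2-1$, and hence $\epsilon>n-1/n$. As $D_\epsilon$ is nef but not ample, the cone theorem and Kleiman's criterion give a curve $C$ with $(D_\epsilon\cdot C)=0$ and
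$$0<(-K_{\hX}\cdot C)=(\epsilon-n+2)(E\cdot C)\leq n+1.$$
Since $\epsilon-n+2>1$, we get $1\leq(E\cdot C)\leq n$. So $\epsilon=(\pi^*(-K_X)\cdot C)/(E\cdot C)$ is a fraction with denominator at most $n$. No such fraction lies in $(n-1/n,n)$, and therefore $\epsilon\geq n$.

\begin{claim}\label{key}
Let $j$ be a positive integer such that $D_{n-1+j}$ is nef and big. Then $j=1$, $\sN^\vee\simeq\sO_{\pr^1}(-1)^{\oplus n-1}$ and $d=n+1$.
\end{claim}

\begin{proof}
For $k=j$ and $k=j+1$, the divisor $D_{n-2+k}$ is nef and big, and $K_{\hX}+D_{n-2+k}=-kE$. Hence $H^i(\hX,-kE)=0$ for $i>0$. This also holds for $i=0$, because $k>0$. From the exact sequence
$$0\rightarrow\sO_{\hX}(-(j+1)E)\rightarrow\sO_{\hX}(-jE)\rightarrow\sO_E(j\xi)\rightarrow 0$$
we obtain $H^i(Z,\Sym^j\sN^\vee)=H^i(E,j\xi)=0$ for all $i$. If $\sO_{\pr^1}(a)$ is a summand of $\sN^\vee$, then $\sO_{\pr^1}(ja)$ is a summand of $\Sym^j\sN^\vee$, so $ja=-1$. Thus $j=1$ and $a=-1$. Finally, $d=2-\deg\sN^\vee=n+1$.
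\end{proof}

Suppose $\epsilon>n$. Then $D_n$ is ample, so Claim \ref{key} gives $\sN^\vee$ and $d$ as in $(a)$. By \eqref{q3}, the inequality $q(\epsilon)\leq 0$ forces $\epsilon=n+1$. Claim \ref{key} with $j=2$ shows that $D_\epsilon$ is not big.

Suppose $\epsilon=n$. Then $d\leq 2$ by \eqref{q2}, so $D_\epsilon$ is not big by Claim \ref{key}. A summand $\sO_{\pr^1}(a)$ of $\sN^\vee$ defines a section of $p$ on which the nef divisor $D_n$ has degree $na+d$. Since $d<n$, we get $a\geq 0$. Together with $\deg\sN^\vee=2-d\leq 1$, this gives $(b)$.
\end{proof}

\begin{proposition}\label{extprop}
Let $\gamma:E\rightarrow Y$ be a morphism to a projective variety such that $\gamma_*\sO_E=\sO_Y$ and $D_\epsilon|_E\sim\gamma^*A$ for an ample Cartier divisor $A$. Then $\gamma$ extends to a morphism $\phi:\hX\rightarrow Y$ with $D_\epsilon\sim_\Q\phi^*A$.
\end{proposition}

\begin{proof}
By Proposition \ref{numprop}, $D:=D_\epsilon$ is a nef Cartier divisor which is not big. Let $k\geq 1$. We have $H^0(\hX,kD-E)=0$, for otherwise $(k+1)D=(kD-E)+D_{\epsilon-1}$ would be big. We have $H^1(\hX,kD-E)=0$, because $kD-E-K_{\hX}=kD+D_{n-1}$ is ample. Hence restriction gives isomorphisms
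$$H^0(\hX,kD)\simeq H^0(E,kD|_E)\simeq H^0(Y,kA)\qquad(k\geq 1).$$
Choose $k$ such that $|kD|$ is base point free and $kA$ is very ample, and let $\phi:\hX\rightarrow\pr^N$ be defined by $|kD|$. Then $\phi|_E$ is $\gamma$ followed by the embedding $Y\subset\pr^N$ defined by $|kA|$. A form of degree $l$ vanishing on $Y$ pulls back to a section of $lkD$ vanishing on $E$, and such a section is zero. Hence $\phi(\hX)=Y$ and $kD\sim\phi^*(kA)$.
\end{proof}

We describe the last two pairs of Theorem \ref{mainthm} in a common form. For $d\in\{1,2\}$, let $P_d:=\pr_{\pr^1}(\sV_d\oplus\sO_{\pr^1})$, with tautological class $H$ and fiber $F$. Let $Z_d\subset P_d$ be the section given by the projection onto the last summand. Then
$$-K_{P_d}\sim nH+dF,\qquad(H^{n-1}\cdot F)=1,\qquad(H\cdot Z_d)=0.$$
Clearly $(P_2,Z_2)\simeq(\pr^1\times\pr^{n-1},\pr^1\times\text{pt})$. On $P_1$, the system $|H|$ defines the blow up of $\pr^n$ along a linear $\pr^{n-2}$ and contracts $Z_1$. Thus $(P_1,Z_1)\simeq(\Bl_{\pr^{n-2}}\pr^n,\text{excp.line})$.

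\smallskip

Now we identify $(X,Z)$ in the two cases of Proposition \ref{numprop}.

\smallskip

\noindent\emph{Case $(a)$.}
Here $E\simeq\pr^1\times\pr^{n-2}$ and $\xi+f\sim\gamma^*h$, where $\gamma$ is the second projection and $h$ is a hyperplane. Since $D_\epsilon|_E\sim(n+1)\gamma^*h$, Proposition \ref{extprop} gives $D_\epsilon\sim_\Q(n+1)\phi^*h$. Pushing forward to the smooth variety $X$, we get $-K_X\sim_\Q(n+1)\pi_*\phi^*h$. Hence $X\simeq\pr^n$ by the theorem of Kobayashi and Ochiai, and $Z$ is a line because $d=n+1$.

\smallskip

\noindent\emph{Case $(b)$.}
Here $\xi$ is nef and $\xi+f$ is ample, so $D_\epsilon|_E\sim n\xi+df$ is ample. Proposition \ref{extprop}, applied to the identity of $E$, gives a retraction $\phi:\hX\rightarrow E$. The divisor $\hat{H}:=E+\phi^*\xi$ satisfies
\begin{equation}\label{hat}
\hat{H}|_E\sim 0,\qquad\pi^*(-K_X)\sim_\Q n\hat{H}+d\,\phi^*f.
\end{equation}
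As $\hat{H}-E=\phi^*\xi$ is nef and $\hX$ is Fano, $H^1(\hX,\hat{H}-E)=0$. So there is a section $t\in H^0(\hX,\hat{H})$ with no zero on $E$. Pulling back the tautological quotient on $E$ gives a map
$$\alpha:(p\circ\phi)^*\sV_d\twoheadrightarrow\sO_{\hX}(\hat{H}-E)\subset\sO_{\hX}(\hat{H}),$$
which is surjective outside $E$ and vanishes on $E$. Therefore
$$(\alpha,t):(p\circ\phi)^*(\sV_d\oplus\sO_{\pr^1})\rightarrow\sO_{\hX}(\hat{H})$$
is surjective. It defines a morphism $\hat{\psi}:\hX\rightarrow P_d$ over $\pr^1$ with $\hat{\psi}^*H\sim\hat{H}$ and $\hat{\psi}^*F\sim\phi^*f$. Since $\alpha|_E=0$, the restriction $\hat{\psi}|_E$ is $p$ followed by the section $Z_d$. Thus $\hat{\psi}$ is constant on the fibers of $\pi$. As $\pi_*\sO_{\hX}=\sO_X$, it descends to a morphism $\psi:X\rightarrow P_d$ with $\psi(Z)=Z_d$.

By \eqref{hat}, $\psi^*(nH+dF)\sim_\Q-K_X$ is ample, so $\psi$ is finite. Using first $\hat{H}|_E\sim 0$ and then $\dim\phi(\hX)=n-1$, we find
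$$\deg\psi=(\hat{H}^{n-1}\cdot\phi^*f)=\bigl((E+\phi^*\xi)\cdot(\phi^*\xi)^{n-2}\cdot\phi^*f\bigr)=(\xi^{n-2}\cdot f)=1.$$
A finite birational morphism onto a smooth variety is an isomorphism. Hence $(X,Z)\simeq(P_d,Z_d)$.

\smallskip

It remains to prove the converse and to decide semistability for the three pairs. By Proposition \ref{criterion} $(1)$, we only need the sign of $q$ on $(0,\epsilon]$.

For $(\pr^n,\text{line})$, we have $d=n+1$. The twisted ideal sheaf $\sI_Z(1)$ is globally generated, so $\epsilon\geq n+1$. By \eqref{q3}, $q$ is nonnegative and vanishes at $n+1$. This pair is slope semistable but not slope stable.

For $(P_d,Z_d)$, the anticanonical degree of $Z_d$ is $d$. The sheaf $\sI_{Z_d}(H)$ is a quotient of the pullback of $\sV_d$, so it is globally generated. Hence $D_n\sim n(\pi^*H-E)+d\,\pi^*F$ is nef. On the strict transform of a line in $F$ meeting $Z_d$, the divisor $D_x$ has degree $n-x$. Thus $\epsilon=n$. If $d=2$, then $q(c)=2(n^2-1)(n-c)$, so the pair is slope semistable but not slope stable. If $d=1$, then $q(n)=-n<0$, so the pair is not slope semistable.

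Since slope stability implies slope semistability, both parts of Theorem \ref{mainthm} follow. \qed

\end{document}
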